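\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\II{\mathbf 1}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\bP{\mathbf P}
\newcommand\bE{\mathbf E}
\newcommand\hP{\widehat P}
\newcommand\hE{\widehat E}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{\scshape Almost sure asymptotics of self-similar\\ growth-fragmentation processes}
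\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dadoun~\cite{D} proved that the rescaled empirical measure of a self-similar growth-fragmentation with positive index converges in $\mathrm L^p$ when the cumulant has two roots $\omega_-<\omega_+$ and a finite derivative at the first one. We prove almost sure convergence, under a condition that is necessary and sufficient among all non-arithmetic growth-fragmentations with a Malthusian exponent: the descending ladder heights of the tagged cell must have finite mean. This includes the boundary case $\omega_-=\omega_+$, where the measure has to be multiplied by $\log t$ and the derivative martingale appears in the limit. A second part concerns the admissible test functions. In the boundary case, almost sure convergence holds for compactly supported functions and fails for constants. Under Cram\'er's hypothesis, it holds for a non-decreasing $f\ge0$ if and only if $\int_1^\infty f(y)\,y^{\omega_--\omega_+-1}\,\dd y<\infty$.
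\end{abstract}

\section{Introduction}
In a self-similar fragmentation with index $\alpha>0$, a particle of size $x$ evolves at speed $x^\alpha$. Small particles thus wait for large ones, and at time $t$ most of the mass is held by particles of size about $t^{-1/\alpha}$. A limit profile at this scale was found by Filippov~\cite{Fi}. Brennan and Durrett~\cite{BrD} obtained it almost surely for conservative binary splitting at a finite rate. Bertoin~\cite{B03} proved convergence in probability for conservative dislocation measures that may be infinite, and Bertoin and Gnedin~\cite{BG} proved convergence in $\mathrm L^2$ in a non-conservative setting.

In the growth-fragmentations of Bertoin~\cite{B17}, the size of a cell also fluctuates between divisions. Their behavior is governed by a convex function $\kappa$, the cumulant. Let $X_1(t),X_2(t),\ldots$ be the sizes of the cells alive at time $t$, and let $\omega=\omega_-$ be the Malthusian root of $\kappa$. The empirical measure $\rho_t$ and its total mass $M(t)$ are defined by
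\begin{equation}\label{eq:rho}
 \ip{\rho_t}{f}:=\sum_i X_i^\omega(t)\,f\bigl(t^{1/\alpha}X_i(t)\bigr),\qquad M(t):=\sum_iX_i^\omega(t).
\end{equation}
Suppose that $\kappa$ has a second root $\omega_+>\omega$, that $\kappa'(\omega)>-\infty$, and that the model is not arithmetic. Building on~\cite{BBCK}, Dadoun~\cite[Theorem~3.4]{D} showed that there is a probability measure $\rho$ such that $\ip{\rho_t}f\to M(\infty)\ip\rho f$ in $\mathrm L^p$, for bounded continuous $f$ and $1<p<\omega_+/\omega$. Da Silva and Pardo~\cite{DP} carried this argument over to multitype systems.

To our knowledge, two questions have remained open. The first is whether the convergence is almost sure. Strong laws are known for fragments frozen below a given size~\cite{HKK}, in the line of Nerman's theorem~\cite{N}, and for growth-fragmentations whose size profile stabilizes without rescaling~\cite{HW,BBC}. They do not apply to~\eqref{eq:rho}, where the clock of a cell depends on its whole ancestry and a small cell may become very large again.

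The second question is what happens without two roots. When $\kappa$ is positive everywhere the system explodes locally~\cite{BS}, so the main missing regime is the \emph{boundary case} $\kappa(\omega)=\kappa'(\omega)=0$, in which $M(t)\to0$. It is well understood for branching random walks, both along generations~\cite{AS,Hu} and along first passage lines~\cite{BK05,ABM}. For the opposite sign of the index, the corresponding trees were recently constructed by Curien, Hu and Qian~\cite{CHQ}.

We answer both questions with one theorem. Let $\eta$ be the L\'evy process with Laplace exponent $\kappa(\omega+\cdot)$, which drives the tagged cell, and let $R$ be the renewal function of its ascending ladder heights. If its descending ladder heights have finite mean, then almost surely
\[
 R(\alpha^{-1}\log t)\,\rho_t\longrightarrow W\rho\qquad\text{vaguely on }(0,\infty),
\]
where $W>0$ on non-extinction. If that mean is infinite, then no normalization of $\rho_t$ has a finite nonzero weak limit. We need no second root and no further moment assumption. The norming factor tends to a constant in the setting of~\cite{D}, and is of order $\log t$ in the boundary case with finite variance. Systems without a Malthusian exponent are not considered.

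Several ingredients of the proof are borrowed. Killing at a barrier and weighting by a renewal function is the device of Biggins and Kyprianou~\cite{BK04}, also used in~\cite{CHQ}. Ged~\cite{Ged} used a barrier to make the Malthusian limit of a growth-fragmentation square integrable. Deducing a strong law from a lower bound and conservation of mass, and interpolating with particles that barely move, are standard since Asmussen and Hering~\cite{AH}. Our task is to make these ideas work without any rate of convergence or regularity of $R$. We do so with a second barrier, which decreases polynomially in time and whose position is chosen by the pigeonhole principle.

The paper has two parts. Section~\ref{sec:main} establishes the strong law and its converse. Section~\ref{sec:test} examines how far the class of test functions can be enlarged: we show that vague convergence cannot be replaced by weak convergence in the boundary case, and we give an integral test for unbounded functions when there are two roots.

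\section{A strong law for the fragments}\label{sec:main}
\subsection{Prerequisites}
We fix $\alpha>0$. The letters $c,C$ denote positive finite constants that may change from line to line, and $\mathcal C_c$ is the space of continuous functions with compact support in $(0,\infty)$.

Let $\xi$ be a possibly killed L\'evy process with Laplace exponent $\Psi(q):=\log E[e^{q\xi(1)}]$, whose L\'evy measure $\Lambda$ charges $(-\infty,0)$. The cumulant is
\[
 \kappa(q):=\Psi(q)+\int_{(-\infty,0)}(1-e^y)^q\,\Lambda(\dd y)\in(-\infty,\infty].
\]
We assume that $\kappa$ has a positive root. Since $\Psi$ is negative there, $\xi$ is killed or drifts to $-\infty$. The \emph{Lamperti transform} of $\xi$ started from $x>0$ is the process $X$ given by
\[
 X(t):=xe^{\xi(s)}\quad\text{when}\quad t=\int_0^s\bigl(xe^{\xi(v)}\bigr)^{-\alpha}\,\dd v.
\]
We call $s$ the \emph{L\'evy time}. The cell system of~\cite{B17,BBCK,D} starts with one cell whose size follows $X$. At each negative jump $-y$ of a cell, a daughter of size $y$ is born, and she evolves independently by the same rules. We write $\cP_x,\cE_x$ for the law and expectation of this system, and omit $x$ when $x=1$. The family of sizes at time $t$ is $\mathbf X(t)=(X_i(t))_i$. Under $\cP_x$, the process $b\mathbf X(b^\alpha\cdot)$ is distributed as $\mathbf X$ under $\cP_{bx}$. Let $S:=\{\mathbf X(t)\ne\varnothing\text{ for all }t\}$ and $\cP^*:=\cP(\,\cdot\mid S)$.

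Consider a cell $u$, alive during $[b_u,d_u)$. Its \emph{lineage} is the c\`adl\`ag path $(Y_u(t),\,t<d_u)$ giving the size at time $t$ of the youngest ancestor of $u$ ($u$ included) born by time $t$. A stopping time $T$ on the space of paths defines the \emph{line}
\[
 \cL_T:=\{u\colon b_u\le T_u<d_u\},\qquad\text{where } T_u:=T(Y_u).
\]
For $u\in\cL_T$ we put $x_u:=Y_u(T_u)$. We mostly use constant times and the passage times
\[
 T_B^+:=\inf\{t\colon Y(t)>B\},\qquad T_y^-:=\inf\{t\colon Y(t)<y\}.
\]
Let $\cF_T$ be the $\sigma$-field generated by the system in which each lineage is stopped at $T$.\footnote{To keep labels independent of the future, we label the daughters of a cell by the dyadic class of their initial size and their chronological rank in that class.} The \emph{branching property} states that, given $\cF_T$, the systems formed by each $u\in\cL_T$ after time $T_u$, together with its later offspring, are independent with laws $\cP_{x_u}$. It follows from the strong Markov property of $X$ applied generation by generation; see~\cite{J} and~\cite[Section~3.4]{D}.

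Let $p>0$ be a root of $\kappa$. Let $\eta'$ be the unkilled L\'evy process with exponent $\Psi(p+\cdot)-\Psi(p)$. Let $\eta''$ be an independent compound Poisson process whose L\'evy measure is the image of $\II_{\{y<0\}}(1-e^y)^p\Lambda(\dd y)$ under $y\mapsto\log(1-e^y)$; its jump rate is $-\Psi(p)\in(0,\infty)$. Then $\eta_p:=\eta'+\eta''$ has exponent $\kappa(p+\cdot)$. Its Lamperti transform $Y$ is the \emph{tagged cell}, and $\hP^p_x$ denotes its law. The next formula is known under stronger assumptions on $\kappa$~\cite{BBCK}, so we include the short proof.

\begin{proposition}[Many-to-one formula]\label{pro:mto}
For every stopping time $T$ and every measurable functional $F\ge0$,
\[
 \cE_x\Bigl[\sum_{u\in\cL_T}x_u^p\,F\bigl(Y_u(t),\,t\le T_u\bigr)\Bigr]
 =x^p\,\hE^p_x\bigl[F\bigl(Y(t),\,t\le T\bigr);\ T<\text{lifetime of }Y\bigr].
\]
\end{proposition}
\begin{proof}
The time change along a lineage is a functional of that lineage, so we may work in L\'evy time. We claim that generation $n$ contributes the part of the right-hand side on which $\eta''$ jumps exactly $n$ times in $[0,T]$. For $n=0$ this is the Esscher transform: the weight $e^{p\xi(T)}$ turns $\xi$ into $\eta'$ and leaves the factor $e^{\Psi(p)T}$, which is the probability that $\eta''$ does not jump.

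For $n\ge1$, group the cells by their ancestor in the first generation. To that ancestor attach its birth time $s$, the path of $\xi$ on $[0,s)$, and $\log(1-e^{\Delta\xi(s)})$, and weight it by the $p$-th power of its initial size. By the compensation formula and the Esscher transform, the intensity of these triples is $x^p$ times the joint law of the first jump time of $\eta''$, the path of $\eta_p$ before that time, and the jump. The induction hypothesis, applied to the system issued from the ancestor, proves the claim. Now sum over $n$.
\end{proof}

We call a root $\omega>0$ a \emph{Malthusian exponent} if $\eta:=\eta_\omega$ does not drift to $+\infty$, and \emph{we assume from now on that it exists}. When $\kappa$ is finite on one side of $\omega$, this just means $\kappa'(\omega)\le0$, since $\kappa'(\omega)=E[\eta(1)]$. We write $\hP_x:=\hP_x^\omega$. Under $\hP_x$ the lifetime of $Y$ is infinite, so $M$ is a martingale with mean $x^\omega$ under $\cP_x$.

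It is convenient to measure sizes by their depth below a barrier. Under $\bP_z$, let $Z:=z-\eta$, let $\Pi$ be the L\'evy measure of $Z$, and put
\[
 \tau_-:=\inf\{s\colon Z(s)<0\},\qquad \tau_a:=\inf\{s\colon Z(s)>a\},\qquad A_a:=\int_0^{\tau_-\wedge\tau_a}e^{\alpha Z(s)}\,\dd s.
\]
For $z=\log(B/x)$, the tagged cell started from $x$ is $Be^{-Z}$ in L\'evy time, and it leaves $[Be^{-a},B]$ at the real time $B^{-\alpha}A_a$.

Let $U$ and $U^*$ be the renewal measures of the ascending and descending ladder heights of $\eta$, and let $R(z):=U([0,z])$. Both measures give uniformly bounded mass to unit intervals. We use the following facts from fluctuation theory~\cite[Chapter~VI]{B96}. For a compound Poisson process one takes strict ladder heights, and the facts are those for the embedded random walk~\cite{Sp,BeD}. If $\eta$ is non-increasing, then $U$ is a point mass at $0$.

\begin{enumerate}[label=(F\arabic*)]
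\item\label{F1} $R$ is non-decreasing, subadditive, and positive on $(0,\infty)$. If $\eta$ drifts to $-\infty$, then $R(z)$ is proportional to $P(\sup\eta\le z)$; otherwise $R$ is unbounded. In both cases $R(z+b)/R(z)\to1$ as $z\to\infty$, for every $b$.
\item\label{F2} $R(Z(s))\II_{\{s<\tau_-\}}$ is a right-continuous $\bP_z$-martingale for every $z\ge0$ \cite[Lemma~1]{CD}.
\item\label{F3} For $0\le z\le a$ and $g\ge0$, Spitzer's formula~\cite[Theorem~VI.20]{B96} and its dual give
\begin{align*}
 \bE_z\int_0^{\tau_-}g(Z(s))\,\dd s&\le C\iint g(z-u+v)\II_{\{u\le z\}}\,U(\dd u)\,U^*(\dd v),\\
 \bE_z\int_0^{\tau_a}g(Z(s))\,\dd s&\le C\iint g(z-u+v)\II_{\{v\le a-z\}}\,U(\dd u)\,U^*(\dd v).
\end{align*}
These bounds are valid for any non-constant L\'evy process.
\item\label{F4} The L\'evy measure of the descending ladder height process of $\eta$ has tail proportional to $y\mapsto\int\Pi((y+u,\infty))\,U(\dd u)$ \cite{V}.
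\end{enumerate}
By \ref{F4}, Fubini's theorem and subadditivity, the descending ladder heights have finite mean if and only if
\begin{equation}\label{H}
 \int_{(1,\infty)}y\,R(y)\,\Pi(\dd y)<\infty.\tag{H}
\end{equation}
If \eqref{H} fails, the renewal theorem shows that $Z(\tau_a)-a\to\infty$ in probability as $a\to\infty$. Suppose that \eqref{H} holds and that $\eta$ is not \emph{arithmetic}, meaning that it does not live on a lattice $b\mathbb Z$. Then the theorem of Chaumont, Kyprianou, Pardo and Rivero~\cite[Theorem~4]{CKPR}, applied to $1/Y$, provides a probability measure $\rho$ on $(0,\infty)$ such that
\begin{equation}\label{eq:entrance}
 \hP_y\bigl(Y(1)\in\cdot\,\bigr)\longrightarrow\rho\quad\text{weakly as }y\to\infty.
\end{equation}
When $\eta$ drifts to $-\infty$, this result is due to Bertoin and Yor~\cite{BY}, and $\rho$ is the profile that appears in~\cite{D}.

\subsection{Convergence of the empirical measure}
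Set $r(t):=R(\alpha^{-1}\log t)$ for $t>1$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $\omega$ be a Malthusian exponent and suppose that $\eta$ is not arithmetic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{H} holds, there is a finite random variable $W$, with $\{W>0\}=S$ almost surely, such that with probability one
\[
 \lim_{t\to\infty}r(t)\ip{\rho_t}f=W\ip\rho f\qquad\text{for all }f\in\mathcal C_c.
\]
For every bounded continuous $f$, the same convergence holds in probability.
\item If \eqref{H} fails, then for every compact $K\subset(0,\infty)$,
\[
 \limsup_{t\to\infty}\cP^*\bigl(\rho_t(K)<0.99\,M(t)\bigr)\ge0.01.
\]
Hence no normalization, deterministic or random, makes $\rho_t$ converge weakly in $\cP^*$-probability to an almost surely finite and nonzero measure on $(0,\infty)$.
\end{enumerate}
\end{theorem}

In the two principal regimes the statement takes the following form.

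\begin{corollary}\label{cor:main}
Suppose that $\eta$ is not arithmetic.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $-\infty<E[\eta(1)]<0$, then $M$ is uniformly integrable and, almost surely, $\rho_t\to M(\infty)\rho$ weakly. For bounded continuous $f$, the variable $\ip{\rho_t}f$ also converges in every $\mathrm L^p$, $1\le p<\infty$, that contains $M(\infty)$.
\item If $E[\eta(1)]=0$ and $E[\eta(1)^2]<\infty$, then $D(t):=\sum_iX_i^\omega(t)\log(1/X_i(t))$ converges almost surely to a finite limit $D(\infty)$, which is positive on $S$. Moreover
\[
 (\log t)\,\rho_t\longrightarrow\alpha D(\infty)\,\rho,
\]
vaguely almost surely and weakly in probability.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) Part (a) contains \cite[Theorem~3.4]{D}, since in that setting $M(\infty)\in\mathrm L^p$ for $p<\omega_+/\omega$.

(ii) Condition \eqref{H} holds whenever $\kappa(q)<\infty$ for some $q<\omega$, because $\Pi$ then has an exponential moment at $+\infty$.

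(iii) If $\eta$ lives on $b\mathbb Z$, then $\rho_t$ is carried by $t^{1/\alpha}e^{b\mathbb Z}$, so no multiple of it has a nonzero limit.

(iv) For an example of (b), let a cell of size $x$ grow at speed $(3-2\sqrt2)x^{1+\alpha}$ and split uniformly at rate $x^\alpha$. Then $\kappa(q)=(3-2\sqrt2)q-1+2/(q+1)$ has the double root $1+\sqrt2$.
\end{remark}

The proof starts with estimates on the tagged cell below a barrier. Condition \eqref{H} is not assumed until Lemma~\ref{lem:tag}.

\begin{lemma}\label{lem:depth}
We have $\int_{(1,\infty)}R\,\dd\Pi<\infty$. Moreover, for $1\le z\le a$, $1\le K\le a$ and $\ell>0$,
\begin{gather}
 \bE_z\bigl[R(Z(\tau_a));\,\tau_a<\tau_-\bigr]=R(z),\label{eq:harm}\\
 \bE_z[A_a]\le Ce^{\alpha a}R(z)/R(a),\label{eq:time}\\
 \begin{split}
 \bE_z\bigl[R(Z(\tau_a));\,\tau_a<\tau_-,\ &\{Z(\tau_a)>a+K\text{ or }A_a>\ell\}\bigr]\\
 &\le CR(z)\Bigl(\int_{(K,\infty)}(y\wedge a)R(y)\,\Pi(\dd y)+\frac{e^{\alpha a}}{\ell}\Bigr),
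 \end{split}\label{eq:bad}
\end{gather}
where $C$ does not depend on $z,a,K,\ell$.
\end{lemma}
\begin{proof}
Stop the martingale of \ref{F2} at $\tau_a\wedge s$ and let $s\to\infty$. The event $\{s<\tau_a\wedge\tau_-\}$ contributes at most $R(a)\bP_z(s<\tau_a\wedge\tau_-)\to0$, which proves \eqref{eq:harm}. By the compensation formula, \eqref{eq:harm} implies $R(1)\ge\bE_1[\tau_-\wedge\tau_2]\int_{(2,\infty)}R\,\dd\Pi$, and the first assertion follows.

For an integer $0\le k\le a$, let $G_k$ be the $\bP_z$-expected time spent in $[k,k+1]$ before $\tau_-\wedge\tau_a$. By \ref{F2}, this interval is entered before $\tau_-$ with probability at most $R(z)/R(k\vee1)\le2R(z)/R(k+1)$. Apply \ref{F3} from the entrance point, with $g=\II_{[k,k+1]}$. For each $u$, the variable $v$ ranges over a unit interval. Also $u\le k+1$ in the first formula, and $u\le v+1\le a-k+1$ in the second. Hence
\begin{equation}\label{eq:green}
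 G_k\le CR(z)\min\Bigl(1,\frac{R(a-k+1)}{R(k+1)}\Bigr).
\end{equation}
Subadditivity gives $R(a)/R(k+1)\le C(a-k+1)$, so $G_k\le C(a-k+1)^2R(z)/R(a)$. Summing $e^{\alpha(k+1)}G_k$ over $k$ yields \eqref{eq:time}.

A jump $y$ from $[k,k+1]\cap[0,a]$ to $(a+K,\infty)$ satisfies $y>K$ and $y>a-k$. For such $y$, \eqref{eq:green} gives
\[
 G_kR(k+1+y)\le G_kR(k+1)+G_kR(y)\le CR(z)R(y).
\]
At most $2(y\wedge a)$ values of $k$ are compatible with a given $y$. By the compensation formula, the event $\{Z(\tau_a)>a+K\}$ therefore contributes at most the first term of \eqref{eq:bad}. Off that event $R(Z(\tau_a))\le2R(a)$, and Markov's inequality with \eqref{eq:time} gives the second term.
\end{proof}

We now impose the barrier on the whole system. For $y\le B$ let $h_B(y):=y^\omega R(\log(B/y))$, and define
\[
 M^B(t):=\sum_{u\in\cL_t}x_u^\omega\,\II_{\{t<T_B^+(Y_u)\}},\qquad N^B(t):=\sum_{u\in\cL_t}h_B(x_u)\,\II_{\{t<T_B^+(Y_u)\}}.
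\]
Below the barrier, the L\'evy time elapsed at real time $t$ is at most $B^\alpha t$. So \ref{F2}, optional stopping and Proposition~\ref{pro:mto} give $\cE_x[N^B(t)]=h_B(x)$, and $N^B$ is a martingale. Let $\cN_B$ be the cardinality of the line $\cL_{T_B^+}$, and let $\Omega_B:=\{\cN_B=0\}$ be the event that no cell ever exceeds $B$. For each root $p$, Proposition~\ref{pro:mto} gives
\begin{equation}\label{eq:cross}
 \cP_x(\Omega_B^c)\le\cE_x[\cN_B]\le(x/B)^p.
\end{equation}
Because divisions are binary, second moments require no additional assumption.

\begin{lemma}\label{lem:second}
Uniformly in $x\le B$ and $t\ge0$,
\[
 \cE_x\bigl[(M^B(t)+N^B(t))^2\bigr]\le C(xB)^\omega .
\]
For each root $p$ of $\kappa$, we also have $\cE_x[\cN_B^2]\le C(x/B)^p$.
\end{lemma}
\begin{proof}
Put $v(y):=y^\omega+h_B(y)$. From the initial size $y$, the mean of $M^B+N^B$ is at most $v(y)$ at all times. Expand the square. Since $v(y)^2\le C(yB)^\omega$, the diagonal terms have total mean at most $C(xB)^\omega$.

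The lineages of two distinct cells of a line part at a unique division, after which mother and daughter start independent systems. The off-diagonal terms thus have mean at most $2\cE_x\sum v(y')v(y'')$. Here the sum runs over the divisions that occur before the lineage exceeds $B$, and $y',y''$ are the two resulting sizes. By the compensation formula and Proposition~\ref{pro:mto} at fixed L\'evy times, this equals
\[
 2x^\omega\,\bE_{\log(B/x)}\int_0^{\tau_-}J\bigl(Be^{-Z(s)}\bigr)\,\dd s,\qquad
 J(y):=y^{-\omega}\!\int_{(-\infty,0)}\!v(ye^w)\,v\bigl(y(1-e^w)\bigr)\,\Lambda(\dd w).
\]
The function $1+R$ is submultiplicative, and $e^{\omega w}(1+R(-w))$ is bounded for $w<0$. Hence
\[
 J(Be^{-z})\le CB^\omega e^{-\omega z}(1+z)^2\int_{(-\infty,0)}(1-e^w)^\omega\bigl(1+R(-\log(1-e^w))\bigr)\,\Lambda(\dd w).
\]
The last integral is that of $1+R$ against the L\'evy measure of $-\eta''$. This measure is finite and dominated by $\Pi$, so the integral is finite by Lemma~\ref{lem:depth}. By \ref{F3}, the expected time spent in $[k,k+1]$ before $\tau_-$ is at most $C(k+1)$, whatever the starting point. Summing over $k$ proves the first bound.

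For the second, apply the same argument to $B^p\cN_B$, with $v(y):=y^p$ and $\eta_p$ in place of $\eta$. The diagonal is bounded by \eqref{eq:cross}, and now $J(y)\le-\Psi(p)\,y^p$.
\end{proof}

We can now construct $W$. For $m>0$, write $\cL(m)$ and $\cG_m$ for the line and the $\sigma$-field associated with $T^-_{e^{-m}}$, and set
\[
 W_m:=\sum_{u\in\cL(m)}x_u^\omega\,R\bigl(\log(1/x_u)\bigr).
\]
By Lemma~\ref{lem:second}, $N^B(t)$ converges to some $W^B$, in $\mathrm L^2$ and almost surely along rational times.

\begin{proposition}\label{pro:W}
There is a finite random variable $W$ such that $W_{m_j}\to W$ almost surely for every deterministic sequence $m_j\uparrow\infty$. For $B\ge e$, we have $W^B\le W$, with equality on $\Omega_B$. Up to null sets, $\{W>0\}=S$, and on this event the number of cells in generation $n$ tends to infinity.
\end{proposition}
\begin{proof}
Let $W_m^B$ be the sum of $h_B(x_u)$ over those $u\in\cL(m)$ whose lineage has not exceeded $B$ by time $T_u$. By the branching property, $\cE[N^B(t)\mid\cG_m]$ is at least the part of this sum with $T_u\le t$. Letting $t\to\infty$ gives $\cE[W^B\mid\cG_m]\ge W^B_m$. Both sides have mean $R(\log B)$ by \eqref{eq:harm}, so they are equal. A lineage is bounded away from $0$ on bounded time intervals, so the $\cG_m$ generate the whole system. Hence $W^B_{m_j}\to W^B$ almost surely.

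Since $x_u\le e^{-m}$ on $\cL(m)$, \ref{F1} gives $W^B_m\le(1+o(1))W_m$. On $\Omega_B$ we also have $W_m\le W_m^B$. As $\cP(\Omega_B)\to1$ when $B\to\infty$, the first two assertions follow.

By scaling, the analogous limit under $\cP_x$ is distributed as $x^\omega W$. So $q:=\cP_x(W=0)$ does not depend on $x$, and $q<1$ because $\cE[W^B]>0$. If $W=0$, then the limit attached to the system issued from any cell vanishes too. Thus $q\le\cE[q^{\Gamma_n}]$, where $\Gamma_n$ is the size of generation $n$. Now $(\Gamma_n)$ is a non-constant Galton--Watson process, possibly with infinite offspring. It either tends to infinity, an event we call $S'$, or has finite total progeny. Therefore $\cP(W>0)\ge\cP(S')$. A cell with finitely many daughters is killed in finite time, so $S\subset S'$. Finally $\{W>0\}\subset S$, because $W=W^B$ on $\Omega_B$. The three events therefore coincide.
\end{proof}

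The last lemma says that the barrier does not change the profile of the tagged cell.

\begin{lemma}\label{lem:tag}
Suppose that \eqref{H} holds and that $\eta$ is not arithmetic. Let $0\le g\in\mathcal C_c$ and $\eps>0$. There is $d>1$ such that
\begin{equation}\label{eq:taglow}
 \hE_x\bigl[g\bigl(t^{1/\alpha}Y(s)\bigr);\,s<T_B^+\bigr]\ge\bigl(\ip\rho g-\eps\bigr)\frac{R(\log(B/x))}{R(\log(Bt^{1/\alpha}))}
\end{equation}
whenever $xt^{1/\alpha}\ge d$, $B\ge ex$ and $(1-1/d)t\le s\le t$. Moreover, for fixed $B\ge e$,
\begin{equation}\label{eq:tagup}
 \limsup_{t\to\infty}r(t)\,\hP_1(t<T_B^+)\le R(\log B).
\end{equation}
\end{lemma}
\begin{proof}
By scaling, it suffices to prove \eqref{eq:taglow} for $t=1$. Let $\eps'\in(0,1)$, $K>2$ and $d\ge e^{3K}$. Put $z:=\log(B/x)$ and $a:=\log B-2K$. Let $G$ be the event that $Y$ passes below $e^{2K}$ before $T_B^+$ and by time $1/K$, and that it lands in $[e^K,e^{2K}]$. Subtracting \eqref{eq:bad}, with $\ell=B^\alpha/K$, from \eqref{eq:harm}, we get
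\[
 R(\log B)\,\hP_x(G)\ge R(z)\Bigl(1-C\int_{(K,\infty)}yR(y)\,\Pi(\dd y)-CKe^{-2\alpha K}\Bigr).
\]
Fix $K$ so large that the bracket exceeds $1-\eps'$, and that $\hE_y[g(Y(s'))]\ge\ip\rho g-\eps'$ for all $y\ge e^K$ and $s'\in[1-2/K,1]$. This is possible by \eqref{H}, \eqref{eq:entrance} and scaling. Since $Y$ does not explode, we can then choose $d$ so large that $\hP_y(T_d^+\le1)\le\eps'$ for all $y\le e^{2K}$. By the strong Markov property at the passage time, the left-hand side of \eqref{eq:taglow} is at least $\hP_x(G)(\ip\rho g-\eps'-\eps'\|g\|_\infty)$. Taking $\eps'$ small proves \eqref{eq:taglow}.

For \eqref{eq:tagup}, take $z:=\log B$ and $a:=z+\alpha^{-1}\log t-K$. If $t<T_B^+$, then $\tau_a<\tau_-$ or $A_a>B^\alpha t$. By \eqref{eq:harm} and \eqref{eq:time}, this has probability at most $(1+Ce^{-\alpha K})R(z)/R(a)$. Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

We shall use the following observation several times. If $\varphi\ge0$ is continuous, then $t\mapsto\sum_i\varphi(t,X_i(t))$ is a countable sum of nonnegative right-continuous functions, one for each cell. By Fatou's lemma,
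\begin{equation}\label{eq:lsc}
 \sum_i\varphi(t,X_i(t))\le\liminf_{s\downarrow t,\ s\in\mathbb Q}\ \sum_i\varphi(s,X_i(s)).
\end{equation}
Upper bounds therefore need only be proved at rational times.

\begin{proof}[Proof of Theorem~\ref{thm:main}.\textup{(i)}]
The main point is to show that, for $0\le f\in\mathcal C_c$,
\begin{equation}\label{eq:liminf}
 \liminf_{t\to\infty}r(t)\ip{\rho_t}f\ge W\ip\rho f\qquad\text{almost surely}.
\end{equation}
Fix $\theta\in(0,1)$ and an integer $N\ge2$.

\medskip\noindent\emph{Reduction to discrete times.}
Let $f_\theta(y):=e^{-\omega\theta}\inf_{|w|\le2\theta}f(ye^w)$. Then $f_\theta\in\mathcal C_c$ and $f_\theta\uparrow f$ as $\theta\downarrow0$. For $\delta\in(0,\theta]$, put $t_n:=e^{\alpha\delta n}$. Call a cell alive at time $t_n$ \emph{steady} if, throughout $[t_n,t_{n+1}]$, it stays alive and within a factor $e^{\pm\theta}$ of its size at time $t_n$. By scaling and right-continuity of $X$, we can fix $\delta$ so that any cell with size in $t_n^{-1/\alpha}\operatorname{supp}f$ is steady with conditional probability at least $1-\theta$. For $t\in[t_n,t_{n+1}]$,
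\begin{equation}\label{eq:steady}
 r(t)\ip{\rho_t}f\ge r(t_n)\sum_{i\text{ steady}}X_i^\omega(t_n)\,f_\theta\bigl(t_n^{1/\alpha}X_i(t_n)\bigr).
\end{equation}

\medskip\noindent\emph{Choice of a line.}
Cut $[2^j,2^{j+1}]$ into $N$ intervals of length $2w_j$, where $w_j:=2^j/(2N)$. Since $R(2^{j+1})\le2R(2^j)$, one of them has a midpoint $m_j$ such that
\begin{equation}\label{eq:pigeon}
 R(m_j+w_j)\le2^{1/N}R(m_j-w_j).
\end{equation}
Call $u\in\cL(m_j)$ \emph{good} if $x_u\ge e^{-m_j-w_j}$ and $T_u\le e^{3\alpha2^j}$. Fix $B\ge e$ and apply Proposition~\ref{pro:mto} and \eqref{eq:bad} with
\[
 z=\log B,\qquad a=m_j+\log B,\qquad K=w_j,\qquad \ell=B^\alpha e^{3\alpha2^j}.
\]
For large $j$, the contribution to $W_{m_j}\II_{\Omega_B}$ of the cells that are not good has mean at most
\[
 CR(\log B)\Bigl((m_j+\log B)\int_{(w_j,\infty)}R\,\dd\Pi+e^{-\alpha2^j}\Bigr).
\]
This is summable in $j$ by \eqref{H}, since $\sum_{j\colon w_j<y}(m_j+\log B)=O(y)$. Letting $B\to\infty$ and using Proposition~\ref{pro:W}, we obtain
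\begin{equation}\label{eq:good}
 \sum_{u\in\cL(m_j)\text{ good}}x_u^\omega R\bigl(\log(1/x_u)\bigr)\xrightarrow[j\to\infty]{}W\qquad\text{almost surely}.
\end{equation}

\medskip\noindent\emph{A law of large numbers below a second barrier.}
For large $n$, define $j$ by $2^{j+2}\le\delta n<2^{j+3}$, and let $\beta:=e^{-w_j}$. For each good $u\in\cL(m_j)$, let $V_u$ be the part of the sum in \eqref{eq:steady} that comes from the system issued from $u$ at time $T_u$, keeping only the lineages that do not exceed $\beta$ during $[T_u,t_n]$. The $V_u$ are independent given $\cG_{m_j}$.

A good cell satisfies $x_ut_n^{1/\alpha}\ge e^{2^{j+1}}$, $T_u/t_n\le e^{-\alpha2^j}$ and $\log(\beta/x_u)\ge m_j-w_j\ge1$. So for large $n$ we may apply \eqref{eq:taglow} with $g=f_\theta$, $\eps=\theta$, $B=\beta$ and $s=t_n-T_u$. Using $\beta\le1$ and then \eqref{eq:pigeon}, we find
\begin{align*}
 r(t_n)\,\cE[V_u\mid\cG_{m_j}]&\ge(1-\theta)\bigl(\ip\rho{f_\theta}-\theta\bigr)_+\,x_u^\omega R(m_j-w_j)\\
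 &\ge2^{-1/N}(1-\theta)\bigl(\ip\rho{f_\theta}-\theta\bigr)_+\,x_u^\omega R\bigl(\log(1/x_u)\bigr).
\end{align*}
Lemma~\ref{lem:second} gives $\cE[V_u^2\mid\cG_{m_j}]\le C(x_u\beta)^\omega$. Since $\cE\sum_{u\in\cL(m_j)}x_u^\omega\le1$ and $w_j\ge\delta n/(16N)$,
\[
 \cE\Bigl[\Bigl(r(t_n)\sum_{u\text{ good}}\bigl(V_u-\cE[V_u\mid\cG_{m_j}]\bigr)\Bigr)^2\Bigr]\le Cr(t_n)^2\beta^\omega\le Cn^2e^{-cn}.
\]
This is summable in $n$, so the centered sums tend to $0$ almost surely. Together with \eqref{eq:steady} and \eqref{eq:good}, this shows that the left-hand side of \eqref{eq:liminf} is at least $2^{-1/N}(1-\theta)(\ip\rho{f_\theta}-\theta)W$. Letting $N\to\infty$ and $\theta\to0$ proves \eqref{eq:liminf}.

\medskip\noindent\emph{The upper bound.}
Let $f,g\in\mathcal C_c$ with $0\le f\le g\le1$. On $\Omega_B$, \ref{F1} gives $r(t)\ip{\rho_t}g\le(1+o(1))N^B(t)$, and $N^B(t)\to W$ along the rationals. Applying \eqref{eq:liminf} to $g-f$, we get
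\[
 \limsup_{t\to\infty,\ t\in\mathbb Q}r(t)\ip{\rho_t}f\le W-W\ip\rho{g-f}.
\]
By \eqref{eq:lsc} and the monotonicity of $r$, the restriction to rationals can be dropped. Let $g\uparrow1$ and $B\to\infty$. This proves almost sure convergence for each $f\in\mathcal C_c$, and hence, by separability, for all of them simultaneously.

Finally, Proposition~\ref{pro:mto} and the two estimates of Lemma~\ref{lem:tag}, with $x=1$ and $s=t$, give
\[
 \limsup_{t\to\infty}\cE\bigl[r(t)\ip{\rho_t}{1-g};\,\Omega_B\bigr]\le R(\log B)\bigl(1-\ip\rho g\bigr).
\]
Choosing first $B$ large and then $g$ close to $1$ makes $r(t)\ip{\rho_t}{1-g}$ small in probability. This extends the convergence, in probability, to bounded continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\textup{(ii)}]
We first check that $\hP_1(e^{-k}\le t^{1/\alpha}Y(t)\le e^k)\to0$ for every $k>0$. On this event, $Y$ has passed below $e^{k+1}t^{-1/\alpha}$ by time $t$. Since \eqref{H} fails, for any fixed $k'>k$ it lands below $e^{-k'}t^{-1/\alpha}$ with probability tending to $1$. From there, by scaling, it reaches $e^{-k}t^{-1/\alpha}$ within time $t$ with probability at most $\hP_1(\sup_{[0,1]}Y\ge e^{k'-k})$, which is small for large $k'$. This proves the claim. By scaling again, for every compact $K$,
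\begin{equation}\label{eq:escape}
 \lim_{L\to\infty}\ \sup_{y\in K}\hP_y\bigl(L^{1/\alpha}Y(L-1)\in K\bigr)=0.
\end{equation}

Let $\eps:=0.01$. Suppose, for a contradiction, that some compact $K_0$ satisfies
\begin{equation}\label{eq:tight}
 \cP^*\bigl(\rho_t(K_0)\ge(1-\eps)M(t)\bigr)\ge1-\eps\qquad\text{for all large }t.
\end{equation}
Let $K:=[\frac12\min K_0,2\max K_0]$, and fix $L>1$ such that the supremum in \eqref{eq:escape} is at most $\eps$.

Given their birth times and initial sizes, the cells of a fixed generation start independent systems. By \eqref{eq:tight} and scaling, each of these systems has, for large $t$, a cell in $t^{-1/\alpha}K$ at time $t$ with probability at least $\cP(S)/2$. Generation sizes tend to infinity on $S$. So the number of cells in $t^{-1/\alpha}K$ at time $t$ tends to infinity in $\cP^*$-probability.

These cells contribute $\sum_ix_i^\omega M_i(s_i)$ to $M(Lt)$, where the $x_i$ are their sizes, the $M_i$ are independent copies of $M$, and $s_i\le s_0:=L(\max K)^\alpha$. The weights $x_i^\omega$ have bounded ratios, and $(M(s))_{s\le s_0}$ is uniformly integrable with mean $1$. By the weak law of large numbers,
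\[
 \cP^*\bigl(M(Lt)\ge\tfrac12\rho_t(K)\bigr)\longrightarrow1.
\]
On the other hand, on the event $\{\rho_t(K)\ge(1-\eps)M(t)\}$,
\[
 \cE[\rho_{Lt}(K)\mid\cF_t]=\int\hP_y\bigl(L^{1/\alpha}Y(L-1)\in K\bigr)\,\rho_t(\dd y)\le2\eps M(t),
\]
so $\rho_{Lt}(K)\le M(t)/4$ with conditional probability at least $1-8\eps$. The events $\{\mathbf X(t)\neq\varnothing\}\in\cF_t$ decrease to $S$. Hence, with $\cP^*$-probability at least $1-9\eps-o(1)$,
\[
 \rho_{Lt}(K)\le\frac{M(t)}4\le\frac{M(Lt)}{2(1-\eps)}.
\]
This contradicts \eqref{eq:tight} at time $Lt$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Normalize $R(z)=P(\sup\eta\le z)$; condition \eqref{H} then clearly holds. We have $N^B\le M$ and $\cE[M(t)-N^B(t)]=1-R(\log B)$, which tends to $0$ as $B\to\infty$. Since $N^B$ is bounded in $\mathrm L^2$, the martingale $M$ is uniformly integrable, and its limit along the rationals is $\lim_BW^B=W$. By \eqref{eq:lsc} and \eqref{eq:liminf}, $M(t)\to W$ along the reals as well. Vague convergence and convergence of the total mass give weak convergence. The last assertion follows from $|\ip{\rho_t}f|\le\|f\|_\infty\,\cE[M(\infty)\mid\cF_t]$.

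(b) Both ladder heights have finite mean, so \eqref{H} holds and we can normalize $R(z)\sim z$. By the theorem, the nonnegative martingale $M$ tends to $0$ in probability. Hence it does so almost surely along the rationals, and along the reals by \eqref{eq:lsc}. Work on $\Omega_B$, where $D(t)+M(t)\log B=\sum_iX_i^\omega(t)\log(B/X_i(t))$ has nonnegative terms. For each $\eps>0$ we have $|R(z)-z|\le\eps R(z)+C_\eps$, so this sum differs from $N^B(t)$ by at most $\eps N^B(t)+C_\eps M(t)$. It therefore tends to $W$ along the rationals, and along the reals by \eqref{eq:lsc} and \eqref{eq:liminf}. Thus $D(\infty)=W$, while $r(t)\sim\alpha^{-1}\log t$.
\end{proof}

\section{Larger classes of test functions}\label{sec:test}
At exceptional times, a single cell grows far above the scale $t^{-1/\alpha}$. These excursions limit the class of functions for which the strong law holds. We first bound their probability from below.

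\begin{lemma}\label{lem:reach}
Let $p$ be a root of $\kappa$ such that $\eta_p$ either has a finite positive mean, or is centered with finite variance. Then $\cP_x(\cN_B>0)\ge c(x/B)^p$ for all $x\le B$. In the first case there is a constant $\ell$ such that the bound remains true when only passages above $B$ by time $\ell x^{-\alpha}$ are counted.
\end{lemma}
\begin{proof}
In both cases the ascending ladder heights of $\eta_p$ are not killed and have finite mean, so its upward overshoots are tight. Choose $K$ such that $\hP_x^p(Y(T_B^+)\le Be^K)\ge3/4$ for all $x\le B$. In the first case, the lifetime of $Y$ is $x^{-\alpha}I$ with $I:=\int_0^\infty e^{-\alpha\eta_p(s)}\,\dd s<\infty$, and we choose $\ell$ such that $P(I\le\ell)\ge3/4$. By Proposition~\ref{pro:mto}, the number of passages counted has mean at least $\frac12e^{-pK}(x/B)^p$. By Lemma~\ref{lem:second}, its second moment is at most $C(x/B)^p$. The Cauchy--Schwarz inequality concludes.
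\end{proof}

\subsection{On the total mass in the boundary case}
The modes of convergence in Corollary~\ref{cor:main}.(b) cannot be merged into almost sure weak convergence. The same phenomenon occurs for the critical additive martingale of a branching random walk~\cite{AS,Hu}.

\begin{proposition}
In the setting of Corollary~\ref{cor:main}.\textup{(b)}, $\cP^*$-almost surely,
\[
 \liminf_{t\to\infty}M(t)\log t=\alpha D(\infty)\qquad\text{and}\qquad\limsup_{t\to\infty}M(t)\log t=\infty.
\]
\end{proposition}
\begin{proof}
The first limit follows from \eqref{eq:liminf} and the convergence in probability. For the second, fix $K\ge1$ and let $E_n:=\{\sup_{t\ge n}M(t)\ge KM(n)\}$. On $\{M(n)>0\}$, apply Lemma~\ref{lem:reach} with $B^\omega=KM(n)$ to each cell alive at time $n$. This gives $\cP(E_n\mid\cF_n)\ge1-e^{-c/K}$. By L\'evy's zero-one law, applied to $\bigcup_{n\ge n_0}E_n$ for each $n_0$, infinitely many $E_n$ occur almost surely on $S$. So the upper limit is at least $K\alpha D(\infty)$, and $K$ is arbitrary.
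\end{proof}

\subsection{On unbounded test functions}
We finally work under Cram\'er's hypothesis, as in~\cite{BBCK}:
\begin{equation}\label{eq:cramer}
 \kappa\text{ has two roots }\omega<\omega_+,\quad\kappa'(\omega)>-\infty,\quad\kappa\text{ is finite near }\omega_+.
\end{equation}
We also suppose that $\xi$, and hence $\eta$, is not arithmetic. Write $\vartheta:=\omega_+-\omega$. For functions of order $y^q$ with $q<\vartheta$, convergence in $\mathrm L^p$ is the subject of \cite[Corollary~3.7]{D}. The exact condition for almost sure convergence is the following.

\begin{theorem}\label{thm:test}
Suppose \eqref{eq:cramer} and that $\xi$ is not arithmetic. Let $f\colon(0,\infty)\to[0,\infty)$ be continuous and non-decreasing.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\int_1^\infty f(y)\,y^{-\vartheta-1}\,\dd y<\infty$, then $\ip\rho f<\infty$ and, almost surely, $\ip{\rho_t}\varphi\to M(\infty)\ip\rho\varphi$ for every continuous $\varphi$ with $|\varphi|\le1+f$.
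\item If the integral diverges, then $\limsup_{t\to\infty}\ip{\rho_t}f=\infty$, $\cP^*$-almost surely.
\end{enumerate}
In particular, for $q\ge\omega$, the rescaled power sum $t^{(q-\omega)/\alpha}\sum_iX_i^q(t)$ has an almost sure finite limit if and only if $q<\omega_+$.
\end{theorem}

We need one more published result. Under our assumptions, $\cP(M(\infty)>y)\sim cy^{-\omega_+/\omega}$ as $y\to\infty$; see \cite[Lemma~2.3]{BBCK}, and \cite[Remark~3.2]{D} for the identification of the limit considered there with $M(\infty)$. Put $Q:=(\sup_tM(t))^{1/\omega}$, and note that no cell ever exceeds $Q$. By \eqref{eq:lsc} the supremum may be taken over the rationals. Doob's inequality $\cP(Q^\omega>y)\le\frac2y\,\cE[M(\infty);M(\infty)>y/2]$ then gives
\begin{equation}\label{eq:Q}
 \cP(Q>y)\le Cy^{-\omega_+},\qquad y>0.
\end{equation}
The key step is that the critical power sum
\[
 \Sigma(t):=t^{\vartheta/\alpha}\sum_iX_i^{\omega_+}(t)=\int y^\vartheta\,\rho_t(\dd y)
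\]
stays bounded along a suitable sequence of times, although the theorem asserts that it is unbounded in continuous time.

\begin{lemma}\label{lem:Sigma}
We have $\cE_x[\Sigma(t)]\le Cx^\omega$ for all $x,t>0$. There are deterministic times $t_n\in[2^n,2^{n+1}]$ such that $\sup_n\Sigma(t_n)<\infty$ almost surely.
\end{lemma}
\begin{proof}
Let $\eta_+:=\eta_{\omega_+}$ and $I:=\int_0^\infty e^{-\alpha\eta_+(s)}\,\dd s$. Proposition~\ref{pro:mto} gives $\cE_x[\Sigma(t)]=t^{\vartheta/\alpha}x^{\omega_+}P(I>x^\alpha t)$. The first claim thus amounts to the classical bound $P(I>e^{\alpha a})\le Ce^{-\vartheta a}$ for $a\in\mathbb Z$, which we now check.

Since $e^{-\vartheta\eta_+}$ is a martingale, $\eta_+$ reaches $(-\infty,-k]$ with probability at most $e^{-\vartheta k}$, for each $k\in\mathbb Z$. Since $\eta_+$ is transient, its expected time in a unit interval is bounded, uniformly in the starting point. By Kac's moment formula, the time $\ell_k$ it spends in $[-k-1,-k]$ satisfies $E[\ell_k^j]\le C_je^{-\vartheta k}$ for every integer $j\ge1$. For $j>\vartheta/\alpha$, Minkowski's inequality gives
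\[
 \Bigl\|\sum_{k<a}e^{\alpha(k+1)}\ell_k\Bigr\|_j\le Ce^{(\alpha-\vartheta/j)a}.
\]
This sum dominates $I$ unless $\eta_+$ reaches $(-\infty,-a]$, so Markov's inequality gives the bound.

For the second claim, fix $\eps>0$ and let $y_n:=2^{(\eps-1/\alpha)n}$. For $t\in[2^n,2^{n+1}]$, write $\Sigma(t)=\Sigma'(t)+\Sigma''(t)$, where $\Sigma''$ collects the cells larger than $y_n$. By transience, the expected real time that $Y$ spends above $y_n$ under $\hP^{\omega_+}_x$ is at most $Cy_n^{-\alpha}$, whatever $x$. The Markov property at time $2^n$ gives
\[
 \int_{2^n}^{2^{n+1}}\cE[\Sigma''(t)]\,\dd t\le C2^{n\vartheta/\alpha}\,P(I>2^n)\,y_n^{-\alpha}\le C2^{n(1-\alpha\eps)}.
\]
So we can choose $t_n\in[2^n,2^{n+1}]$ with $\cE[\Sigma''(t_n)]\le C2^{-\alpha\eps n}$, and then $\Sigma''(t_n)\to0$ almost surely.

Next decompose $\Sigma'(t_n)$ according to the cells alive at time $t_n/2$, whose sizes we call $x_i$. Given $\cF_{t_n/2}$ the terms are independent. The $i$-th term has mean at most $Cx_i^\omega$, and it is bounded by $C2^{\eps\vartheta n}x_i^\omega Q_i^\omega$, where $Q_i$ is a copy of $Q$. Take $\gamma\in(1,2]$ with $\gamma\omega<\omega_+$. By \eqref{eq:Q} and the von Bahr--Esseen inequality,
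\[
 \cE\bigl|\Sigma'(t_n)-\cE[\Sigma'(t_n)\mid\cF_{t_n/2}]\bigr|^\gamma\le C2^{\eps\vartheta\gamma n}\,\cE\sum_ix_i^{\gamma\omega}\le C2^{\eps\vartheta\gamma n-(\gamma-1)\omega n/\alpha}.
\]
The last step uses $y^{(\gamma-1)\omega}\le1+y^\vartheta$ and the first claim. For small $\eps$ the bound is summable. Hence $\limsup_n\Sigma'(t_n)\le CM(\infty)$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(i) For $K\ge1$, put $g_K(y):=y^\omega f(y)\II_{\{y\ge K\}}$ and $J_K:=\int_0^\infty g_K(y)\,y^{-\omega_+-1}\,\dd y$. By assumption $J_K\to0$ as $K\to\infty$. Take $t_n$ from Lemma~\ref{lem:Sigma}, let $x_i$ be the sizes at time $t_n$, and set $c_n:=2^{(n+2)/\alpha}$. The system issued from $x_i$ has sizes at most $x_iQ_i$, and its contribution to $M$ is at most $(x_iQ_i)^\omega$, where the $Q_i$ are independent copies of $Q$. Since $f$ is non-decreasing,
\[
 \sup_{t_n\le t\le t_{n+1}}\ip{\rho_t}{f\II_{[K,\infty)}}\le\sum_iV_{n,i},\qquad V_{n,i}:=c_n^{-\omega}g_K(c_nx_iQ_i).
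\]
By \eqref{eq:Q}, every non-decreasing $\psi\ge0$ satisfies $\cE[\psi(bQ)]\le Cb^{\omega_+}\int_0^\infty\psi(y)\,y^{-\omega_+-1}\,\dd y$ for all $b>0$. Hence
\[
 \sum_i\cE[V_{n,i}\mid\cF_{t_n}]\le CJ_K\Sigma(t_n).
\]
Since $\cE[\Sigma(t_n)]\le C$ and $c_n$ grows geometrically, the same inequality gives
\[
 \sum_n\cE\sum_i(V_{n,i}\wedge1)^2\le C\int_0^\infty\sum_nc_n^\omega\bigl(c_n^{-\omega}g_K(y)\wedge1\bigr)^2\,y^{-\omega_+-1}\,\dd y\le CJ_K.
\]
As in Kolmogorov's proof of the strong law, this has two almost sure consequences. For large $n$, all the $V_{n,i}$ are smaller than $1$. And $\sum_i(V_{n,i}\wedge1)$ differs from its conditional mean by $o(1)$. Therefore
\[
 \limsup_{t\to\infty}\ip{\rho_t}{f\II_{[K,\infty)}}\le CJ_K\sup_n\Sigma(t_n)\xrightarrow[K\to\infty]{}0\qquad\text{almost surely}.
\]
Together with the weak convergence in Corollary~\ref{cor:main}.(a), this uniform integrability proves (i).

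(ii) Choose $0<y_0<y_1$ with $\rho((y_0,y_1))>0$. Take $\ell$ from Lemma~\ref{lem:reach} for $p=\omega_+$, and put $s_n:=(1+\ell y_0^{-\alpha})^n$. Fix $K\ge1$. For large $n$, define $z_n\uparrow\infty$ by $z_n^\omega f(z_n)=Ks_n^{\omega/\alpha}$. Since
\[
 \int_{z_n}^{z_{n+1}}f(y)\,y^{-\vartheta-1}\,\dd y\le CKs_n^{\omega/\alpha}z_n^{-\omega_+},
\]
the series $\sum_ns_n^{\omega/\alpha}z_n^{-\omega_+}$ diverges. Let $\nu_n$ be the number of cells in $s_n^{-1/\alpha}(y_0,y_1)$ at time $s_n$. By Corollary~\ref{cor:main}.(a), $\liminf_ns_n^{-\omega/\alpha}\nu_n>0$ on $S$.

Let $E_n\in\cF_{s_{n+1}}$ be the event that some cell has size at least $z_ns_n^{-1/\alpha}$ at some time $t\in[s_n,s_{n+1}]$. By Lemma~\ref{lem:reach} and the branching property, for large $n$,
\[
 \cP(E_n\mid\cF_{s_n})\ge1-\exp\bigl(-c\,\nu_nz_n^{-\omega_+}\bigr).
\]
These probabilities have infinite sum on $S$. By the conditional Borel--Cantelli lemma, infinitely many $E_n$ occur $\cP^*$-almost surely. At the corresponding times, $\ip{\rho_t}f\ge s_n^{-\omega/\alpha}z_n^\omega f(z_n)=K$. As $K$ is arbitrary, (ii) follows.
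\end{proof}

\begin{remark}
By Lemma~\ref{lem:Sigma} and Fatou's lemma, $f(y)=y^\vartheta$ is $\rho$-integrable, yet it falls under (ii). Integrability against the limit profile is therefore not enough for the strong law.
\end{remark}

\end{document}
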